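# Global stability of topological Fermi superfluids with artificial spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairing competes with spin polarization in metals, dense quark matter and trapped atomic gases, and the competition often ends with the loss of spatial uniformity. Laser-induced spin-orbit coupling is predicted to allow a different outcome, namely uniform superfluids with rings of nodes. These states have so far been tested against small perturbations or selected trial states. Here we prove, in zero-temperature mean-field theory, that the uniform superfluid is the unique ground state among pairing fields of arbitrary amplitude, phase and period. We require the chemical potential to lie sufficiently above the band bottom, and the Zeeman field to be below a fixed fraction of the spin-orbit energy at the Fermi surface. The fraction is independent of the scattering length, so the result includes both unitarity and fields arbitrarily far above the Clogston limit. The region contains the gapped phase, both nodal phases and their multi-critical point, and its field scale is optimal at weak spin-orbit coupling. Inside it the compressibility is continuous, and we obtain the exact singularities at the three phase boundaries.

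---

A Zeeman field separates the Fermi surfaces of the two spin states that an attractive interaction tries to pair. Without spin-orbit coupling, a weakly paired superfluid responds through a first-order transition [1,2] or a modulation of its order parameter [3], while the uniform gapless solution is a maximum of the energy [2]. Any proposed uniform gapless superfluid must therefore be compared with its non-uniform competitors.

Raman lasers generate spin-orbit coupling of the equal-Rashba-Dresselhaus (ERD) form in Bose [4] and Fermi [5] gases. For this coupling, Seo, Han and Sá de Melo [6,7] predicted uniform superfluids US-0, US-1 and US-2, with zero, one and two rings of nodes. An equivalent Hamiltonian had been studied for superconductors with helical magnetic order [8]. The phase diagram of Ref. [6] rests on the positivity of thermodynamic susceptibilities, and that of Iskin and Subaşı [9] on the curvature of the grand potential. These local tests cannot exclude a distant minimum or a modulated one. Later numerical work added particular modulated trial states [10]. First-order transitions have also been found for weak Ising spin-orbit coupling [11], and proved in translation-invariant BCS theory with spin imbalance [12].

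A comparison with *all* periodic states has been made in BCS theory without Zeeman or spin-orbit fields. It covers potentials with non-positive Fourier transform [13] and, just below the critical temperature, certain radial potentials [14]. We know of no such result for the nodal ERD phases, and the purpose of this letter is to supply one.

We consider three-dimensional fermions with contact attraction $g$ and single-particle Hamiltonian $\xi-h\sigma_z-vk_x\sigma_y$, where $\xi=k^2/2m-\mu$, $v>0$ and $h\ge0$. A difference between the chemical potentials of the two spins is included in $h$. In the basis $(\psi_\uparrow,\psi_\downarrow,-\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, after a rotation of the Pauli matrices about $z$, the quasiparticle Hamiltonian is

$$
H[\Delta]=\begin{pmatrix}\xi-\mathbf b\cdot\boldsymbol\sigma&\Delta(\mathbf r)\sigma_z\\ \Delta^*(\mathbf r)\sigma_z&-\xi-\mathbf b\cdot\boldsymbol\sigma\end{pmatrix},\qquad \mathbf b=(\lambda,0,h),\quad\lambda=vk_x. \tag{1}
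$$

The pairing field $\Delta(\mathbf r)=\sum_{\mathbf q}\hat\Delta_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ may be any locally square-integrable complex function that is periodic on some lattice. The mean-field grand potential per unit volume is

$$
\Omega[\Delta]=\frac{\langle|\Delta|^2\rangle}{g}-\frac14\mathrm{Tr}\,|H[\Delta]|+\int_{\mathbf k}\xi,\qquad \frac1g=-\frac{m}{4\pi a_s}+\int_{\mathbf k}\frac{m}{k^2}. \tag{2}
$$

Here $a_s$ is the scattering length, $\langle\cdot\rangle$ is the spatial average, $\mathrm{Tr}$ is the trace per unit volume, and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. Fermion momenta are restricted to $k\le k_c$, and the zero-range functional is the lower limit of Eq. (2) as $k_c\to\infty$.

For a constant field $\Delta_0>0$, the quasiparticle energies are given by

$$
E_{1,2}^2=A\pm2\sqrt{\xi^2b^2+h^2\Delta_0^2},\qquad A=\xi^2+b^2+\Delta_0^2. \tag{3}
$$

In terms of $E=E_1+E_2$ and $\Pi=E_1E_2$, the order parameter equation reads

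$$
-\frac{m}{4\pi a_s}=\int_{\mathbf k}\left[\frac{E^2-4h^2}{4E\Pi}-\frac m{k^2}\right]. \tag{4}
$$

Nodes occur at $k_x=0$ and $\xi^2=h^2-\Delta_0^2$. The phase is US-1 for $h^2>\mu^2+\Delta_0^2$, and US-2 for $\mu>0$ and $\Delta_0^2<h^2<\mu^2+\Delta_0^2$. Outside these regions and their boundaries it is US-0 [6].

To state our main result, we introduce $\bar\mu=\mu+mv^2/2$, the chemical potential measured from the band bottom at $h=0$, and the corresponding Fermi momentum $k_\mu=\sqrt{2m\bar\mu}$. *There are absolute constants $c,c'>0$ with the following property. If*

$$
\mu\ge-\tfrac14mv^2,\qquad h\le c\,vk_\mu, \tag{5}
$$

*then for every real $1/a_s$, Eq. (4) has exactly one positive solution $\Delta_0$, and every periodic pairing field satisfies*

$$
\Omega[\Delta]-\Omega[\Delta_0]\ \ge\ c'mk_0\Big[\big\langle(|\Delta|-\Delta_0)^2\big\rangle+\sum_{\mathbf q}\min(1,q^2\ell^2)\,|\hat\Delta_{\mathbf q}|^2\Big], \tag{6}
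$$

*where $k_0^2/2m=\sqrt{\bar\mu^2+\Delta_0^2}$ and $\ell=k_0/(2m\Delta_0)$.*

The right side vanishes only when $\Delta(\mathbf r)=\Delta_0e^{i\theta}$ with constant $\theta$, and the constants do not depend on the period. Equation (6) therefore excludes the normal state, phase separation, plane waves, stripes, pair crystals and vortex lattices. A minimizer at fixed $\mu$ also minimizes the energy at its own mean density, so the conclusion holds at fixed particle number as well.

Every value $\Delta_0>0$ occurs in region (5), because Eq. (4) can be read as a formula for $1/a_s$. The region thus contains open sets of all three phases, the three boundaries between them, and the multi-critical point $\mu=0$, $h=\Delta_0$. Its US-1 part lies in the strip $|\mu|<h$, where $v$ is close to the Fermi velocity. The ratio $h/\Delta_0$ can be arbitrarily large, and the bound does not weaken when rings appear or merge.

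The field scale in Eq. (5) cannot be enlarged by more than a constant factor at weak spin-orbit coupling. There is an absolute constant $C$ such that, for every sufficiently small $mv/k_\mu$, two distinct amplitudes minimize the uniform potential at some $a_s$ and some $h\le Cvk_\mu$ (see supplementary material).

Knowledge of the ground state also fixes the nature of the topological transitions. Throughout region (5), the pressure is twice continuously differentiable in $\mu$ and $h$. The compressibility is therefore finite, positive and continuous, even at the multi-critical point. At the US-0/US-2 boundary, the leading non-analytic part of the grand potential is

$$
\Omega_{\rm sing}=\frac{m}{30\pi vh^2}\,(\Delta_0^2-h^2)_+^{5/2}, \tag{7}
$$

where $x_+=\max(x,0)$. Notice that it lies on the gapped side. At the US-0/US-1 and US-2/US-1 boundaries,

$$
\Omega_{\rm sing}=\frac{m}{192\pi^2vh\Delta_0\mu}\,Y_0^3\ln|Y_0|,\qquad Y_0=\mu^2+\Delta_0^2-h^2. \tag{8}
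$$

Both formulas apply for $\mu\neq0$. Numerical work reported discontinuities [6] or cusps [7] of the compressibility at phase boundaries; in region (5) no discontinuity occurs. Related Lifshitz singularities are known for $p$-wave and $d$-wave superfluids [15].

The proof starts from a weighted completion of the square, which is the zero-temperature form of the method of Ref. [13]. That method needs a pairing term of the form $\Lambda_1f+f\Lambda_2$, where $f$ is the pair amplitude and $\Lambda_{1,2}$ are positive matrices. This is impossible in a nodal phase, since $f=0$ on the part of the plane $k_x=0$ bounded by the rings. We remove the obstructing part of the Hamiltonian and let it follow the local phase of $\Delta(\mathbf r)$, in a way that cannot increase its trace norm. The resulting errors are of relative size at most $(h/vk_\mu)^{1/2}$, however small $\Delta_0$ may be.

In summary, we have shown that the three ERD superfluids are global mean-field ground states in region (5), and we have determined the order of the transitions between them. The result concerns zero temperature and zero detuning, and it does not include fluctuations of the pairing field. We have not computed $c$, nor located the boundary of the non-uniform region at larger fields.

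## Global stability of topological Fermi superfluids with artificial spin-orbit coupling: (Supplementary Material)

We first derive an exact lower bound, Eq. (18), then estimate its terms at fixed momenta, and finally integrate. We fix a positive solution $\Delta_0$ of Eq. (4), whose existence is shown afterwards, and use units $2m=k_0=1$. Then

$$
\bar\mu^2+\Delta_0^2=1,\qquad|\mu|\le1,\qquad v^2\le8,\qquad \varepsilon\equiv h/v\le c .
$$

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with absolute constants. The norm $\|\cdot\|$ is the Hilbert-Schmidt norm, and $\tau_j$ are Pauli matrices in particle-hole space. Nodes have measure zero and are omitted from pointwise formulas.

*Splitting the uniform Hamiltonian.* The real matrix $H_0=H[\Delta_0]$ depends on $\mathbf k$ only through $z=(\xi,\lambda)$, and

$$
H_0^2=A-2\xi\tau_z\,\mathbf b\cdot\boldsymbol\sigma-2h\Delta_0\tau_x .
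$$

We write

$$
\rho=E_2,\quad e=\sqrt{(|\xi|-b)^2+\Delta_0^2},\quad e_+=\sqrt{(|\xi|+b)^2+\Delta_0^2},\quad Y=\xi^2+\Delta_0^2-b^2 .
$$

Equation (3) gives

$$
E^2=2A+2\Pi,\qquad \Pi^2=e^2e_+^2-4h^2\Delta_0^2=Y^2+4\lambda^2\Delta_0^2. \tag{9}
$$

Hence $E\asymp e_+$, $E\ge2b$ and $\rho\asymp\Pi/E$. Since $|H_0|=(H_0^2+\Pi)/E$, we have

$$
|H_0|=\begin{pmatrix}K&-t\\-t&\tilde K\end{pmatrix},\quad K=\frac E2-\frac{2\xi}{E}\mathbf b\cdot\boldsymbol\sigma,\quad \tilde K=E-K,\quad t=\frac{2h\Delta_0}{E}\le\Delta_0. \tag{10}
$$

Both $K$ and $\tilde K$ have eigenvalues $K_-=(e^2+\Pi)/E$ and $K_+\asymp E$, and $K\tilde K=D^2$ with $D^2=\Pi+t^2$. Setting $\kappa=t/D$, so that $1-\kappa^2=\Pi/D^2$, we find

$$
\rho\le K_-\lesssim e,\qquad \Delta_0^2\lesssim D^2\asymp EK_-,\qquad 1-\kappa\asymp\rho/K_-. \tag{11}
$$

Let $\mathsf K=\mathrm{diag}(K,\tilde K)$, and let $\iota$ be the $4\times2$ matrix with blocks $1$ and $-1$. Then $|H_0|=\mathsf K^{1/2}(1-\kappa\tau_x)\mathsf K^{1/2}$, or

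$$
|H_0|=\Lambda+WW^\dagger,\qquad \Lambda=(1-\kappa)\mathsf K,\qquad W=\sqrt\kappa\,\mathsf K^{1/2}\iota. \tag{12}
$$

The lowest eigenvalue of $\Lambda$ is comparable to $\rho$. Let $S_0=H_0|H_0|^{-1}$, with upper right block $f$. Using $\tau_x\iota=-\iota$ and $\tau_x\mathsf K^{-1/2}=\mathsf K^{1/2}\tau_x/D$, we obtain

$$
S_0W=\frac{\sqrt\kappa}{1+\kappa}H_0\mathsf K^{-1/2}\iota=NW,\qquad N=\frac{(\xi\tau_z-\mathbf b\cdot\boldsymbol\sigma)\mathsf K^{-1}-\Delta_0\sigma_z/D}{1+\kappa}. \tag{13}
$$

The matrix $N$ is Hermitian and block diagonal, and

$$
H_0=\tfrac12\{\Lambda,S_0\}+\tfrac12\{N,WW^\dagger\}.
$$

The two blocks of $\Lambda$, $N$ and $W$ will carry subscripts 1 and 2.

*An exact lower bound.* Let $\phi=\Delta/|\Delta|$, with $\phi=1$ where $\Delta=0$, and let $\eta=\Delta-\Delta_0\phi$. We smooth $\phi$ by setting $u_{\mathbf q}=\vartheta_{\mathbf q}\phi_{\mathbf q}$. Here $\vartheta$ is the normalized autocorrelation of a fixed smooth non-negative radial function, scaled to vanish for $q>c_1\Delta_0$. The small absolute constant $c_1$ is chosen below. Thus

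$$
0\le\vartheta_{\mathbf q}\le1,\qquad 1-\vartheta_{\mathbf q}\lesssim\nu_q\equiv\min(1,q^2/\Delta_0^2).
$$

Since $\vartheta$ is the Fourier transform of a probability density, $|u(\mathbf r)|\le1$. Keeping the cutoff finite, we define

$$
P=\begin{pmatrix}W_1W_1^\dagger&W_1uW_2^\dagger\\W_2u^*W_1^\dagger&W_2W_2^\dagger\end{pmatrix}\ge0,\qquad B=\tfrac12\{N,P\}.
$$

The Cauchy-Schwarz inequality gives $\mathrm{Tr}|B|\le\frac12\mathrm{Tr}P+\frac12\mathrm{Tr}NPN$. Neither trace depends on $u$, because $N$ is block diagonal. By Eq. (13), therefore, $\mathrm{Tr}|B|\le\mathrm{Tr}\,WW^\dagger$.

From here on a prime denotes evaluation at a second momentum $\mathbf k'$. The operator $H[\Delta]-B$ has the same diagonal blocks as $\frac12\{\Lambda,S_0\}$. Its upper right block has matrix elements $\hat\Delta_{\mathbf q}\sigma_z-u_{\mathbf q}d$, where $\mathbf q=\mathbf k-\mathbf k'$ and

$$
d=\tfrac12\big[(NW)_1W_2'^\dagger+W_1(NW)_2'^\dagger\big]=-\tfrac12\sqrt{\kappa\kappa'}\,(N_1Z+ZN_2'),\qquad Z=K^{1/2}\tilde K'^{1/2}. \tag{14}
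$$

For $2\times2$ matrices we introduce

$$
\mathcal LQ=\Lambda_1Q+Q\Lambda_2',\qquad (Q_1,Q_2)_\Lambda=\mathrm{tr}\,Q_1^\dagger\mathcal L^{-1}Q_2, \tag{15}
$$

with norm $\|\cdot\|_\Lambda$. We also set $\Gamma=\Delta_0\sigma_z-d$ and $\alpha_{\mathbf q}=\hat\Delta_{\mathbf q}-\Delta_0u_{\mathbf q}$. For arbitrary $\mathbf k,\mathbf k'$ we define

$$
I_{\mathbf q}(\mathbf k,\mathbf k')=\|\hat\Delta_{\mathbf q}\sigma_z-u_{\mathbf q}d\|_\Lambda^2=\|\alpha_{\mathbf q}\sigma_z+u_{\mathbf q}\Gamma\|_\Lambda^2 .
$$

At equal momenta, the splitting of $H_0$ gives $\Gamma=\frac12\mathcal Lf$.

Let $S$ be the sign of $H[\Delta]-B$, chosen so that $S^2=1$, and let $X$ solve $\frac12\{\Lambda,X\}=H[\Delta]-B$. Completing the square yields

$$
\mathrm{Tr}|H[\Delta]-B|=\tfrac12\mathrm{Tr}\Lambda+\tfrac12\mathrm{Tr}\Lambda X^2-\tfrac12R,\qquad R=\mathrm{Tr}\Lambda(S-X)^2\ge0 .
$$

We add the bound on $\mathrm{Tr}|B|$. For $\Delta=\Delta_0$ one has $X=S_0$, and the sum equals $\mathrm{Tr}|H_0|$. The triangle inequality then gives

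$$
\mathrm{Tr}|H[\Delta]|-\mathrm{Tr}|H_0|\le2\sum_{\mathbf q}\int_{\mathbf k}I_{\mathbf q}(\mathbf k+\mathbf q,\mathbf k)-2\int_{\mathbf k}\|\Gamma(\mathbf k,\mathbf k)\|_\Lambda^2-\frac R2. \tag{16}
$$

Reversing both momenta conjugates all matrices by $\sigma_z$. The substitution $\mathbf k\to-\mathbf k-\mathbf q$ thus shows that the first integral is unchanged when the two arguments are exchanged. We define

$$
\Box F=\tfrac12\big[F(\mathbf k,\mathbf k)+F(\mathbf k',\mathbf k')-F(\mathbf k,\mathbf k')-F(\mathbf k',\mathbf k)\big],\qquad J_{\mathbf q}=\Box I_{\mathbf q}\big|_{\mathbf k'=\mathbf k+\mathbf q}. \tag{17}
$$

The first integral in Eq. (16) is at most $\int_{\mathbf k}I_{\mathbf q}(\mathbf k,\mathbf k)-\int_{\mathbf k}J_{\mathbf q}$. Here $J_{\mathbf q}$ is integrated over pairs inside the cutoff, and we have used $I_{\mathbf q}\ge0$ for the remaining momenta.

Let $\chi$, $\beta$ and $\gamma$ be the integrals of $\|\sigma_z\|_\Lambda^2$, $(\sigma_z,d)_\Lambda$ and $\|d\|_\Lambda^2$ at equal momenta. Then

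$$
\sum_{\mathbf q}\int_{\mathbf k}I_{\mathbf q}(\mathbf k,\mathbf k)=\chi\langle|\Delta|^2\rangle-2\beta\,\mathrm{Re}\langle\Delta^*u\rangle+\gamma\langle|u|^2\rangle .
$$

Since $\mathrm{tr}\,\sigma_zf=\partial E/\partial\Delta_0$, Eq. (4) says that

$$
\frac{2\Delta_0}{g}=\frac12\int_{\mathbf k}\mathrm{tr}\,\sigma_zf=\Delta_0\chi-\beta,
$$

up to a term that vanishes as $k_c\to\infty$. Using $\gamma\ge0$ and $|u|\le1$, we arrive at

$$
2(\Omega[\Delta]-\Omega[\Delta_0])\ge\sum_{\mathbf q}\int_{\mathbf k}J_{\mathbf q}+\frac R4-\frac{\beta}{\Delta_0}\Big[\langle|\eta|^2\rangle+2\Delta_0\mathrm{Re}\sum_{\mathbf q}(1-\vartheta_{\mathbf q})\hat\Delta_{\mathbf q}^*\phi_{\mathbf q}\Big]-o(1). \tag{18}
$$

*Estimates at fixed momenta.* Let $\partial$ and $\partial'$ denote unit directional derivatives in $z$ and $z'$, and let $j,j'\in\{0,1\}$. Hermitian matrices obey $\||M_1|-|M_2|\|\le\|M_1-M_2\|$ [16]. Hence $K$, $E$ and $\rho$ are Lipschitz in $z$ with absolute constants, as are $e$ and $e_+$. It follows that

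$$
\|\partial K^{1/2}\|\lesssim K_-^{-1/2},\qquad|\partial\kappa|\lesssim\kappa/K_-,\qquad\pm\partial\Lambda\lesssim\Lambda/\rho .
$$

Furthermore, $\pm H_0\le2\mathsf K$. Thus $\mathsf K^{-1/2}H_0\mathsf K^{-1/2}$ is bounded, and so is its block-diagonal part $(\xi\tau_z-\mathbf b\cdot\boldsymbol\sigma)\mathsf K^{-1}$. Equations (11)–(13) now give

$$
\|\mathsf K^{-1/2}\partial^jW\|+\|\mathsf K^{-1/2}\partial^j(NW)\|\lesssim\sqrt\kappa\,K_-^{-j},\qquad\|\partial^jN\|\lesssim K_-^{-j}. \tag{19}
$$

Since $\tilde K$ is the adjugate of $K$, we also have

$$
\|Z\|^2=\mathrm{tr}\,K\tilde K'=D^2+D'^2-\det(K-K')\lesssim D^2+D'^2+s^2,\qquad s=|z-z'|. \tag{20}
$$

We write matrices in the eigenbases of $K$ (rows) and $\tilde K'$ (columns), and call the entry joining the two lower eigenvectors the low entry. Let $\|\cdot\|_K$ be the norm (15) with $\mathsf K$ in place of $\Lambda$. By Eq. (11),

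$$
\|Q\|_\Lambda^2\lesssim(K_-/\rho+K_-'/\rho')\,\|Q\|_K^2 .
$$

Let $c_0$ be a small absolute constant, and suppose first that $s\le c_0K_-$. The first form of $d$ in Eq. (14) shows that the low entry of $\partial^j\partial'^{j'}d$ is $\lesssim\kappa K_-^{1-j-j'}$. Since $\|\partial^j\partial'^{j'}Z\|\lesssim DK_-^{-j-j'}$, the second form shows that all entries are $\lesssim\kappa DK_-^{-j-j'}$. In $\|\cdot\|_K^2$ the low entry has weight $\asymp1/K_-$, and the others have weight $\asymp1/E$. Therefore

$$
\|\partial^j\partial'^{j'}d\|_K^2\lesssim\kappa^2K_-^{1-2j-2j'}. \tag{21}
$$

The central estimate is that $\Gamma$ vanishes at the nodes fast enough to compensate for the singular weight:

$$
\|\Gamma\|_\Lambda^2\lesssim(\rho+s)^2\left(\frac1\rho+\frac1{\rho'}\right)\qquad(s\le c_0e). \tag{22}
$$

We prove it in three cases.

(a) Let $s=0$. From $|H_0|S_0=S_0|H_0|=H_0$ and $t\le\Delta_0$, we get $\|Kf\|,\|f\tilde K\|\lesssim\Delta_0$. Consequently,

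$$
\|\Gamma\|_\Lambda^2=\tfrac14(1-\kappa)\,\mathrm{tr}(f^\dagger Kf+f\tilde Kf^\dagger)\lesssim(1-\kappa)(K_-+\Delta_0^2/E)\lesssim\rho .
$$

Equivalently, $\|\Gamma\|_K^2\lesssim\rho^2/K_-$.

(b) Let $s\le c_0K_-$. The $K$-norms along the segment from $z$ to $z'$ are comparable. Integrating Eq. (21) and using (a) gives $\|\Gamma\|_K^2\lesssim(\rho+s)^2/K_-$, which implies Eq. (22).

(c) Let $c_0K_-\le s\le c_0e$. By Eqs. (11), (14) and (20), all entries of $\Gamma$ are $\lesssim\sqrt{Es}$. Except for the low entry, their weights in $\|\cdot\|_\Lambda^2$ are $\lesssim(s/E)(1/\rho+1/\rho')$. It remains to show that the low entry is $\lesssim s$. For $d$, this follows from Eq. (19). For the low entry $\sigma_{--}$ of $\sigma_z$, we use $\sigma_zK'\sigma_z=K(\xi',-\lambda')$ and Eq. (20):

$$
K_+K_+'|\sigma_{--}|^2\le\mathrm{tr}\,\tilde K\sigma_zK'\sigma_z\lesssim Es+\lambda^2 .
$$

Since $\Delta_0^2/E\lesssim K_-$ and $\Delta_0|\lambda|/E\lesssim\rho$, we obtain $\Delta_0|\sigma_{--}|\lesssim s$. This proves Eq. (22).

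Next we bound second differences for $s\le c_0\rho$. Let $[Q]$ be the maximum of $\rho^{j+j'}\|\partial^j\partial'^{j'}Q\|_\Lambda$ over $j,j'$ and over pairs of points on the segment from $z$ to $z'$. The quantity $\Box F$ is half the double integral of $\partial\partial'F$ along this segment. We have $\pm\partial\mathcal L,\pm\partial'\mathcal L\lesssim\mathcal L/\rho$ and $\partial\partial'\mathcal L=0$, so the product rule gives

$$
|\Box(Q_1,Q_2)_\Lambda|\lesssim(s/\rho)^2[Q_1][Q_2],\qquad[\sigma_z]^2\lesssim1/\rho,\qquad[\Gamma]^2\lesssim\rho. \tag{23}
$$

The last bound follows from Eqs. (21) and (22).

We call $z$ *nodal* if $ee_+\le4h\Delta_0$, and *regular* otherwise. At regular points, Eqs. (9) and (11) give $\rho\asymp K_-\asymp e$. At nodal points, $e\le4\Delta_0$ and $e_+\le4h$.

For $q\le1$ we have $s\lesssim q(1+k)$, while $e\gtrsim\Delta_0(1+k)$. We fix $c_1$ so small that $q\le c_1\Delta_0$ implies $s\le c_0\min(e,e')$, and also $s\le c_0\rho$ at regular points. If $u_{\mathbf q}\ne0$ and one member of a pair is nodal, both then lie in

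$$
\mathcal N=\{e\le5\Delta_0,\ e_+\le5h\}.
$$

Suppose that one member, say $z$, is nodal. We claim that

$$
J_{\mathbf q}\ge-C\left(\frac1\rho+\frac1{\rho'}\right)\big(|\alpha_{\mathbf q}|^2+s^2|u_{\mathbf q}|^2\big), \tag{24}
$$

where $1/\rho'$ can be omitted if $u_{\mathbf q}=0$. For $s\le c_0\rho$ this follows from Eq. (23). Otherwise we drop the two positive terms in Eq. (17), and use Eq. (22) together with $\|\sigma_z\|_\Lambda^2\lesssim1/(\rho+\rho')$.

Suppose now that both members are regular, and put $w=h/(Ee)$. When $u_{\mathbf q}\neq0$, Eq. (21) gives

$$
[\sigma_z][d]\lesssim\kappa\lesssim\Delta_0w,\qquad[d]^2\lesssim\kappa^2e\lesssim\Delta_0^2w .
$$

These bounds control the terms of $J_{\mathbf q}$ that contain $d$. For the remaining term, let $M=\exp(-y\Lambda_1)$, and let $M_z$ be its coefficient of $\sigma_z$. Since $\sigma_z\exp(-y\Lambda_2)\sigma_z=M-2M_z\sigma_z$, the Laplace representation of $\mathcal L^{-1}$ gives

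$$
\Box\|\sigma_z\|_\Lambda^2=G-2\int_0^\infty dy\,(M_z-M_z')^2,\qquad G=\frac12\int_0^\infty dy\,\|M-M'\|^2 .
$$

Let $\Lambda_\pm$ be the eigenvalues of $\Lambda_1$, and let $l=-2(1-\kappa)\xi h/E$ be its coefficient of $\sigma_z$. Then $M_z=-l\,\Phi(y)$, with

$$
\Phi(y)=y\int_0^1d\theta\,\exp\{-y[\theta\Lambda_++(1-\theta)\Lambda_-]\},\qquad \int_0^\infty\Phi^2dy=\frac1{2\Lambda_+\Lambda_-(\Lambda_++\Lambda_-)} .
$$

We have $|l|+e|\partial l|\lesssim h$. Also, $|\partial\Lambda_\pm|\lesssim\Lambda_\pm/e$ implies $e|\partial\Phi(y)|\lesssim\Phi(y/2)$. Thus

$$
\int_0^\infty dy\,\big[M_z^2+e^2(\partial M_z)^2\big]\lesssim\frac{h^2}{eE^2}\lesssim w .
$$

We use the derivative bound for $s\le c_0\rho$, and the bound on $M_z$ otherwise. Combining this with the terms containing $d$, we conclude that

$$
J_{\mathbf q}\ge G|\hat\Delta_{\mathbf q}|^2-C\Big[w\min\Big(1,\frac{s^2}{e^2}\Big)+w'\min\Big(1,\frac{s^2}{e'^2}\Big)\Big]\big(|\hat\Delta_{\mathbf q}|^2+\Delta_0^2|u_{\mathbf q}|^2\big). \tag{25}
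$$

*Integration of the errors.* For functions of $z$, the momentum measure is $d\xi\,d\lambda/(8\pi^2v)$ on the domain $\xi+\mu\ge\lambda^2/v^2$. Equation (9) implies

$$
\Pi\ge|Y|^{1/3}\,|2\lambda\Delta_0|^{2/3}. \tag{26}
$$

At fixed $\lambda$, the integral of $|Y|^{-1/3}$ over $\xi$ in $\mathcal N$ is $\lesssim\Delta_0^{2/3}h^{-1/3}$. Indeed, for $h\ge10\Delta_0$ the range consists of two intervals of length at most $10\Delta_0$, on which $|\partial_\xi Y|\ge h$. Otherwise either $\mathcal N$ is empty or $h\asymp\Delta_0$. In the latter case we use $|Y|\ge(|\xi|-\xi_0)^2$, with $\xi_0=(b^2-\Delta_0^2)_+^{1/2}$. Integrating over $|\lambda|\le5h$ and using $E\lesssim h$ gives

$$
\int_{\mathbf k\in\mathcal N}\frac1\rho\lesssim\varepsilon. \tag{27}
$$

Let $\bar q=\min(q,1)$ and $L_q=\ln(1+\bar q^2/\Delta_0^2)$. Then $\nu_q\lesssim L_q$, and the two are comparable for $q\lesssim\Delta_0$. The other error integrals obey

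$$
\int_{\rm regular}w\min(1,s^2/e^2)\lesssim\sqrt\varepsilon\,L_q,\qquad|\beta|\lesssim\int_{\mathbf k}\frac{\kappa}{1-\kappa}\lesssim\sqrt\varepsilon\,\Delta_0. \tag{28}
$$

The pointwise bound behind the estimate of $\beta$ follows from Eq. (19), which gives $|d_{ij}|\lesssim\kappa\sqrt{K_iK_j}$. Nodal points contribute $\lesssim\varepsilon\Delta_0$ to it, by Eqs. (11) and (27). Outside a fixed large ball, $e\asymp E\asymp k^2$, and the two integrals in Eq. (28) are $\lesssim h\bar q^2$ and $\lesssim h\Delta_0$.

At regular points inside the ball, $|\lambda|\lesssim v$ and

$$
w\lesssim\sqrt{\frac h{|\lambda|}}\,\frac1e,\qquad \frac{\kappa}{1-\kappa}\lesssim\Delta_0\sqrt{\frac h{|\lambda|}}\;\frac{h^{1/2}}{(h+|x|)\,|x|^{1/2}},\qquad x=|\xi|-b .
$$

The last fraction has a bounded integral over $x$. The integral of $e^{-1}\min(1,\bar q^2/e^2)$ over $x$ is $\lesssim L_q$. Finally, $v^{-1}\int d\lambda\sqrt{h/|\lambda|}\lesssim\sqrt\varepsilon$. This proves Eq. (28).

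*The cost of modulation.* We now show that

$$
\int_{\rm both\ regular}G(\mathbf k,\mathbf k+\mathbf q)\gtrsim L_q. \tag{29}
$$

The integral is even in $\mathbf q$, so we take $q_x\ge0$. With $\mathbf p=\mathbf k-v\hat{\mathbf x}/2$,

$$
\xi-b=p^2-\bar\mu-(b-\lambda).
$$

For $2\Delta_0\le\delta\le3$, let $\mathcal S_\delta$ be the set where $\Delta_0\le\xi-b\le\delta$ and $\mathbf p$ lies within $15^\circ$ of the bisector of $\hat{\mathbf x}$ and $\mathbf q$.

For $\lambda>0$, the function $b-\lambda$ is non-increasing and lies in $[0,h]$. Also $\bar\mu+\Delta_0\ge1$. On $\mathcal S_\delta$ we thus have $1\le p\lesssim1$ and $\lambda\ge v/2$, and the radial derivative of $\xi-b$ is $\asymp1$. The half-space $\lambda\ge v/2$ is regular for $\varepsilon<1/8$. A shift by $\mathbf q$ stays in this half-space and raises $\xi-b$ by at least $2\mathbf p\cdot\mathbf q\ge q$.

Let $q\ge C_0\Delta_0$, with $C_0$ a large absolute constant, and take $\delta=2\Delta_0+\bar q/C_0\le3q/C_0$. On $\mathcal S_\delta$ we then have $\Lambda_-'\ge2\Lambda_-$. Comparing the largest eigenvalues of $M$ and $M'$ gives $G\ge1/(24\Lambda_-)$. Its integral over $\mathcal S_\delta$ is $\gtrsim\ln(\delta/\Delta_0)\gtrsim L_q$.

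For $0<q<C_0\Delta_0$, choose an integer $n$ with $C_0\Delta_0\le nq\le2C_0\Delta_0$. The function $\sqrt G$ obeys the triangle inequality, and all points $\mathbf k+j\mathbf q$ with $\mathbf k\in\mathcal S_\delta$ and $0\le j\le n$ are regular. The result for $n\mathbf q$ therefore gives the lower bound $n^{-2}\gtrsim L_q$, up to a constant. This proves Eq. (29).

*The cost of changing the amplitude.* Put

$$
U=\langle(|\Delta|-\Delta_0)^2\rangle=\langle|\eta|^2\rangle,\qquad V=\sum_{\mathbf q}\nu_q|\hat\Delta_{\mathbf q}|^2 .
$$

From $\Delta_0\phi_{\mathbf q}=\hat\Delta_{\mathbf q}-\eta_{\mathbf q}$ and $\alpha_{\mathbf q}=\eta_{\mathbf q}+(1-\vartheta_{\mathbf q})\Delta_0\phi_{\mathbf q}$, we obtain

$$
\sum_{\mathbf q}\big(\nu_q\Delta_0^2|\phi_{\mathbf q}|^2+|\alpha_{\mathbf q}|^2\big)\lesssim U+V. \tag{30}
$$

Choose a smooth function $\zeta(\mathbf k)\in[0,1]$ supported in $\mathcal S_{2\Delta_0}$, taken with axis $\hat{\mathbf x}$, such that $|\nabla\zeta|\lesssim1/\Delta_0$ and $\int_{\mathbf k}\zeta^2\asymp\Delta_0$. Its support has volume $\asymp\Delta_0$. On the support, $\rho\asymp\Delta_0$, $E\ge v$ and $\kappa\lesssim\varepsilon$. Moreover $\|f\|\gtrsim1$ there, because $\mathrm{tr}\,\sigma_zf=\Delta_0(E^2-4h^2)/(E\Pi)$.

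Let $S_1$ and $X_1$ be the upper block rows of $S$ and $X$. With norms per unit volume, $R\gtrsim\Delta_0\|\zeta(S_1-X_1)\|^2$. We compare both rows with

$$
T=\Big(\zeta\,(S_0)_{11},\ \frac{\Delta(\mathbf r)}{\Delta_0}\,\zeta f\Big).
$$

The first blocks of $\zeta X_1$ and $T$ agree. The second block of $X_1$ has matrix elements

$$
\frac{2}{\Delta_0}\,\mathcal L^{-1}\big(\hat\Delta_{\mathbf q}\Gamma+\alpha_{\mathbf q}d\big).
$$

For $q\le c_1\Delta_0$, Eqs. (21) and (23) give $\|2\mathcal L^{-1}\Gamma-f'\|\lesssim q/\Delta_0$ and $\|\mathcal L^{-1}d\|\lesssim\varepsilon$ on the support, while $|\zeta-\zeta'|\lesssim q/\Delta_0$. For larger $q$ we have $u_{\mathbf q}=0$, and the elements of both $\zeta X_1$ and $T$ are $\lesssim|\hat\Delta_{\mathbf q}|/\Delta_0$. Using Eq. (30), we find

$$
\Delta_0\|\zeta X_1-T\|^2\lesssim V+\varepsilon^2U .
$$

Now consider the position-space kernels at fixed first argument $\mathbf r$. Since $S^2=1$, the kernel of $\zeta S_1$ has squared $L^2$ norm $n_0=2\int_{\mathbf k}\zeta^2$. Since $S_0^2=1$, that of $T$ has squared norm

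$$
n_0+n_1\big(|\Delta(\mathbf r)|^2/\Delta_0^2-1\big),\qquad n_1=\int_{\mathbf k}\zeta^2\|f\|^2\asymp\Delta_0,\quad n_1\le n_0 .
$$

The two norms differ by at least $n_1\big||\Delta(\mathbf r)|/\Delta_0-1\big|/(2\sqrt{n_0})$. Squaring and averaging gives $\Delta_0\|\zeta S_1-T\|^2\gtrsim U$. For small $\varepsilon$, the triangle inequality now yields

$$
U\lesssim R+V. \tag{31}
$$

We insert Eqs. (24), (25) and (27)–(30) into Eq. (18). The error bounds are uniform in the cutoff, and the positive term containing $G$ converges monotonically as $k_c\to\infty$. For small $\varepsilon$, the error $\sqrt\varepsilon L_q|\hat\Delta_{\mathbf q}|^2$ is absorbed for each $\mathbf q$ by Eq. (29). With an absolute constant $c_2>0$, we are left with

$$
2(\Omega[\Delta]-\Omega[\Delta_0])\ge c_2V+\frac R4-C\sqrt\varepsilon\,(U+V).
$$

By Eq. (31), the right side is $\gtrsim U+V$ when $c$ is small enough. This is Eq. (6).

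*Existence and smoothness.* For constant $\Delta>0$, the second derivatives of $E$ with respect to $\mu$, $h$ and $\Delta$ are $\lesssim1/\rho$. By Eq. (26), the integral of $\rho^{-7/6}$ over any ball is bounded locally uniformly in these parameters. The renormalized integrand of $\Omega$ and its first two derivatives decay at least as $k^{-4}$. Uniform integrability then shows that the uniform potential $\Omega(\Delta,\mu,h)$ is $C^2$.

In particular, the right side of Eq. (4) is continuous in $\Delta_0$. Rescaling $k$ by $\sqrt{\Delta_0}$ shows that it tends to $-\infty$ as $\Delta_0\to\infty$. Its first term is non-negative. At $\Delta_0=0$ this term has a non-integrable singularity, of order $\lambda^2/(b^2|\xi-b|)$, on the Fermi surface, which exists because $\bar\mu>0$. By Fatou's lemma, the right side tends to $+\infty$ as $\Delta_0\to0$. A solution therefore exists. Since Eq. (6) applies to every solution, it is unique.

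Equation (6) also gives $\partial_\Delta^2\Omega>0$ at $\Delta_0$. By the implicit function theorem, $\Delta_0(\mu,h)$ is $C^1$ and the minimized potential is $C^2$. The density $n$ satisfies

$$
\frac{\partial n}{\partial\mu}=-\partial_\mu^2\Omega+\frac{(\partial_\mu\partial_\Delta\Omega)^2}{\partial_\Delta^2\Omega}>0,
$$

because $E$ is convex, and not affine, in $\xi$.

*Singularities at the phase boundaries.* We restore ordinary units and integrate first over $k_x$, at fixed $\xi_\perp=(k_y^2+k_z^2)/2m-\mu$. Let $Y_\perp=\xi_\perp^2+\Delta^2-h^2$. Near a node, $\Pi^2$ is analytic in $\lambda^2$, with a simple zero at $\lambda^2=-\lambda_0^2$, where $\lambda_0^2=Y_\perp^2[1+O(Y_\perp)]/(4\Delta^2)$.

By Eq. (9), $E$ is then an analytic function plus an analytic multiple of $\sqrt{\lambda^2+\lambda_0^2}$. The multiplier equals $\Delta/h$ at the node, and the integral of the square root has singular part $-\lambda_0^2\ln|\lambda_0|$. Thus

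$$
\Omega_{\rm sing}=\frac{m}{32\pi^2vh\Delta}\int_{-\mu}d\xi_\perp\,Y_\perp^2\ln|Y_\perp|\,[1+O(Y_\perp)],
$$

where the integral runs over a neighborhood of the nodes and the bracket is analytic.

A simple zero of $Y_\perp$ inside the range contributes an analytic function of the parameters, as one sees by using $Y_\perp$ as the variable. When a zero reaches the endpoint, the integral has singular part $Y_0^3\ln|Y_0|/(6\mu)$, which gives Eq. (8).

When two zeros merge, we set $x=\Delta^2-h^2$ and differentiate twice in $x$. The integral $2\int d\xi_\perp\ln|\xi_\perp^2+x|$ has singular part $4\pi\sqrt{x_+}$. Integrating back gives $16\pi x_+^{5/2}/15$, and hence Eq. (7). Since $\partial_\Delta^2\Omega>0$, minimization over $\Delta$ changes these terms only at the higher order $(\partial_\Delta\Omega_{\rm sing})^2$.

*Optimality of the field scale.* Let $\Delta_B$ be the order parameter at $h=0$, where a shift of momenta reduces the uniform potential to the BCS one with chemical potential $\bar\mu$. The field adds $-\frac12\int_{\mathbf k}(E-E|_{h=0})$. We always have $|E-E|_{h=0}|\le2h$. For $|\xi|\ge2b$ this difference is $\lesssim h^2\Delta^2/|\xi|^3$, because $\partial E/\partial h^2=(1-Y/\Pi)/E$.

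Now let $\Delta_B/\bar\mu\to0$ and $vk_\mu/\Delta_B\to0$, with energies measured in units of $\Delta_B$. By dominated convergence, the uniform potential divided by $mk_\mu/2\pi^2$ converges locally uniformly, up to a constant, to Sarma's function [2]

$$
F(\Delta,h)=\Delta^2\Big(\ln\frac\Delta{\Delta_B}-\frac12\Big)-\int d\xi\,\Big(h-\sqrt{\xi^2+\Delta^2}\Big)_+ .
$$

The only possible global minimizers of $F$ are $0$ and $\Delta_B$. At $h=\Delta_B$, the only one is $0$.

Hence there is an absolute $\delta_0>0$ such that, when $\Delta_B\le\delta_0\bar\mu$ and $vk_\mu\le\delta_0\Delta_B$, the exact uniform potential has two properties. First, neither $\Delta_B/2$ nor $2\Delta_B$ minimizes it for any $h\le\Delta_B$. Second, no amplitude between them minimizes it at $h=\Delta_B$. If its minimizer were unique for all $h\le\Delta_B$, that minimizer would move continuously from $\Delta_B$, which contradicts these properties.

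For small $mv/k_\mu$, we may choose $a_s$ so that $\Delta_B=vk_\mu/\delta_0$. Uniqueness then fails at some $h\le vk_\mu/\delta_0$, as stated in the main text.
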